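\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Gr}{Gr}

\title{A self-dual Tutte polynomial for directed graphs and oriented matroids}
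\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Awan and Bernardi generalized the Tutte polynomial to directed graphs, and later to regular oriented matroids, by trivariate polynomials which are tied to the Potts model by three identities. These polynomials obey a duality relation only on a few surfaces of the parameter space. We remove both restrictions. We define a polynomial $C_N(q,y,z)$ for every oriented matroid $N$ which satisfies the three identities and a duality relation in all three variables. It has the same recurrences as the earlier polynomials, it enumerates acyclic reorientations, and its duality relation contains the ones known before.

We also classify the invariants having these recurrences. For digraphs and regular oriented matroids, we obtain a canonical self-dual invariant from mixed Hodge theory. Lastly, we show that a self-dual invariant can count coflows in an abelian group of order $q>1$ only if $q$ is a prime power congruent to $3$ modulo $4$, and that all these orders occur.
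\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomials of a matroid and of its dual differ by an exchange of variables. This article shows that such a symmetry can be kept when the Tutte polynomial is refined so as to take orientations into account.

The refinements we have in mind are due to Awan and Bernardi. Their $B$-polynomial $B_D(q,y,z)$ counts the $q$-colorings of a digraph $D$ by ascents and descents~\cite{AB1}. The main theorem of~\cite{AB1} recovers the Potts polynomial of a graph, which is equivalent to its Tutte polynomial, in three ways: by replacing each edge with two opposite arcs, by averaging over orientations, and by setting $y=z$. In~\cite{AB2} they proved the same theorem for the $A$-polynomial, which counts the $\ZZ/q\ZZ$-coflows of a \emph{regular} oriented matroid for odd $q$. We refer to these two papers for other digraph analogues of the Tutte polynomial.

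These results fall short of the unoriented theory in two respects. First, coflows require regularity, so general oriented matroids are not covered. Second, duality is mostly lost. It is known for $B$ when $y=z$ or $q=-1$, and for $A$ in these cases and when $q=3$. Awan and Bernardi observe that $B$ has no trivariate duality, and they ask whether its two partial dualities have a common generalization on some infinite class of planar digraphs~\cite[Sections 6.3 and 10]{AB1}.

We now define an invariant which has neither defect. Let $N$ be an oriented matroid with ground set $E$, size $n$ and rank $r$. We write $N_{\del R/T}$ for its minors, $N^{-U}$ for its reorientations, and $d(R)$ for the drop in rank caused by deleting $R$. Let
\[
\tau(N)=\sum_{U\subseteq E,\ N^{-U}\text{ acyclic}}(-1)^{|U|},\qquad\qquad \tau_3(N)=\sum_{f}\ \prod_{a\in E}f(a),
\]
where $\tau_3$ is defined for regular $N$, and $f$ ranges over the $\ZZ/3\ZZ$-coflows, written with values in $\{-1,0,1\}$. We call $N$ \emph{irreducible} if it has no circuit and no cocircuit of size at most $2$. The following rules define a polynomial $\si_N\in\QQ[q]$.
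\begin{enumerate}
\item Reorienting one element changes the sign of $\si_N$. If $N$ has a loop or a coloop, $\si_N=0$.
\item If $e$ is a positive circuit of size $2$, then $\si_N=\si_{N_{/e}}-q^{d(e)}\si_{N_{\del e}}$.
\item If $e$ is a positive cocircuit of size $2$, then $\si_N=q\,\si_{N_{/e}}-\si_{N_{\del e}}$.
\item If $N$ is irreducible, $\si_N$ is the product of its values on the connected components. If $N$ is irreducible, connected and non-empty, then $\si_N=(q-1)\,q^{\lfloor (r-1)/2\rfloor}\ell_N(q)$, where $\ell_N$ is the polynomial of least degree such that $\si_N(-1)=(-1)^r\tau(N)$ and, if $N$ is regular, $\si_N(3)=\tau_3(N)$.
\end{enumerate}
Throughout the article we set
\[
\al=\frac{y+z}{2},\qquad \be=\frac{y-z}{2},\qquad \ga=1-\frac{y+z}{2}.
\]
The \emph{$C$-polynomial} of $N$ is
\begin{equation}\label{eq:defC}
C_N(q,y,z)=\sum_{R\uplus S\uplus T=E}\al^{|R|}\be^{|S|}\ga^{|T|}\,q^{d(R)}\,\si_{N_{\del R/T}}(q).
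\end{equation}

\begin{example}
For three parallel arcs, $C_N=1+\frac{q-1}{2}(y^3+z^3)$. For the dual, which is a directed triangle,
\[
C_{N^*}=1+3(q-1)yz+\frac{(q-1)(q+1)}{8}(y^3+z^3)+\frac{3(q-1)(q-3)}{8}\,yz(y+z).
\]
The oriented matroid of six points in convex position in the plane is irreducible and not regular. It has $\tau=-4$ and $\si=2q(q-1)$.
\end{example}

Let $P_N(q,y)$ be the Potts polynomial of the matroid underlying $N$ (see Section~\ref{sec:notation}), and let $\overleftrightarrow{N}$ be obtained from $N$ by adding an opposite copy of each element.

\begin{thm}\label{thm:main}
The polynomial $C_N$ is well defined for every oriented matroid $N$, and it has the following properties.
\begin{enumerate}
\item[(a)] It satisfies the three Potts identities:
\begin{equation}\label{eq:three}
C_{\overleftrightarrow{N}}(q,y,z)=P_N(q,yz),\quad\ \frac1{2^n}\sum_{U\subseteq E}C_{N^{-U}}(q,y,z)=P_N\Big(q,\frac{y+z}2\Big),\quad\ C_N(q,y,y)=P_N(q,y).
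\end{equation}
\item[(b)] With $\lambda=1+(q-1)\al$, it satisfies the duality relation
\begin{equation}\label{eq:duality}
C_{N^*}(q,y,z)=\frac{\lambda^n}{q^r}\,C_N\Big(q,\ \frac{\ga+\be\sqrt{-q}}{\lambda},\ \frac{\ga-\be\sqrt{-q}}{\lambda}\Big).
\end{equation}
\item[(c)] It enumerates acyclic and totally cyclic modifications of $N$:
\begin{align}
\sum_{\substack{R\uplus S\uplus T=E\\ N^{-T}_{\del R}\text{ acyclic}}}y^{|S|}z^{|T|}&=(-1)^r\,C_N(-1,1+y,1+z),\label{eq:acyc}\\
\sum_{\substack{R\uplus S\uplus T=E\\ N^{-T}_{/R}\text{ totally cyclic}}}y^{|S|}z^{|T|}&=(1+y+z)^n\,C_N\Big(-1,\frac{y}{1+y+z},\frac{z}{1+y+z}\Big).\label{eq:cyc}
\end{align}
\item[(d)] If $N$ is regular, then $C_N(3,y,z)=A_N(3,y,z)$.
\item[(e)] It satisfies the deletion-contraction recurrences \eqref{eq:E1} and \eqref{eq:E2} below, it is multiplicative over direct sums, it is symmetric in $y$ and $z$, and it has degree $r$ in $q$.
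\end{enumerate}
\end{thm}

If $N$ is the oriented matroid of a digraph $D$ with $c$ components, then \eqref{eq:three} says that $q^cC_N$ satisfies~\cite[Theorem 1.1]{AB1}. By \eqref{eq:three}, \eqref{eq:acyc} and the corresponding results of~\cite{AB1}, the polynomials $q^cC_N$ and $B_D$ agree when $y=z$ and when $q=-1$. Hence \eqref{eq:duality} is a common generalization of the two dualities of $B$ for \emph{all} planar digraphs, at the cost of changing $B$ away from these two surfaces. By (d) it also contains the duality of $A$ at $q=3$.

Rule (4) is a normalization, and other choices are possible. For digraphs, and more generally for regular oriented matroids, there is also a solution which involves no choice. We take coflows with values in the affine line over $\RR$, we regard a value as an ascent if it is a non-zero square and as a descent if it is the opposite of one, and we measure the resulting varieties by traces of complex conjugation. This gives a polynomial $H_N(q,y,z)$, defined precisely in Section~\ref{sec:measures}.

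\begin{thm}\label{thm:hodge}
On regular oriented matroids, $H_N$ has properties (a), (b), (c) and (e) of Theorem~\ref{thm:main}. It extends to an invariant of all oriented matroids with these properties.
\end{thm}

The following results show how much freedom there is, and what cannot be asked for.
\begin{itemize}
\item The invariants sharing the recurrences of the $A$-polynomial are freely parametrized by one value for each simple oriented matroid, and the self-dual ones by values on the irreducible ones (Theorem~\ref{thm:free}). In particular, the $A$-polynomial itself extends to all oriented matroids (Corollary~\ref{cor:A}).
\item On series-parallel digraphs the self-dual invariant is unique, and it counts coflows over $\FF_q$ for every prime power $q\equiv3\pmod 4$ (Corollary~\ref{cor:sp}).
\item A self-dual invariant cannot count $q$-colorings, for $q>1$, unless $q\equiv 3\pmod 4$, and it cannot count coflows unless $q$ is moreover a prime power (Theorem~\ref{thm:limits}). So the feature which defines $A$, counting coflows along an arithmetic progression, is incompatible with duality.
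\end{itemize}

Several ingredients are borrowed. Splitting the weight of an arc into three terms, as in \eqref{eq:defC}, is the method of~\cite[Section 5]{AB1}. Up to sign, $\tau$ is the odd-even invariant studied by Kemper and Lawrence~\cite{KL}. Over a finite field, \eqref{eq:duality} is the MacWilliams identity combined with the value of the quadratic Gauss sum; see~\cite{Goodall} for this use of Fourier analysis. Parametrizing invariants by their values on irreducible objects goes back to Tutte~\cite{Tutte}, and measuring real inequalities through double covers appears in work of Comte and Fichou~\cite{CF}.

Here is the plan of the article. Section~\ref{sec:notation} fixes notation. Section~\ref{sec:potts} describes the invariants under study and proves the three Potts identities for them. Section~\ref{sec:duality} treats duality and the classification. Section~\ref{sec:minus1} deals with $q=-1$, and Section~\ref{sec:measures} with finite fields and Hodge theory. Theorems~\ref{thm:main} and~\ref{thm:hodge} are proved in Section~\ref{sec:C}. Section~\ref{sec:limits} concerns coloring models, and Section~\ref{sec:conclusion} states what remains open.

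\section{Notation and definitions about oriented matroids}\label{sec:notation}

We use the terminology of~\cite{BLSWZ}. Unless stated otherwise, $N$ is an oriented matroid on $E$ with rank function $r(\cdot)$, and $n=|E|$, $r=r(E)$. We set $d(R)=d_N(R)=r(E)-r(E\del R)$. For disjoint sets $R,R',T$,
\begin{equation}\label{eq:d}
d_N(R\cup R')=d_N(R)+d_{N_{\del R/T}}(R'),\qquad\qquad d_{N^*}(R)=|R|-r(R).
\end{equation}
The \emph{Potts polynomial} of $N$ is
\[
P_N(q,y)=\sum_{R\subseteq E}y^{|R|}(1-y)^{n-|R|}q^{d(R)}.
\]
For a graph with $c$ components, $q^cP_N(q,y)$ counts $q$-colorings with a weight $y$ for each edge whose endpoints have different colors.

Recall that $N^{-E}=N$, and that $N^{-a}=N$ if $a$ is a loop or a coloop. A two-element set $e=\{a,b\}$ is an \emph{opposite pair} if it is a positive circuit or if it consists of two loops. In this case
\begin{equation}\label{eq:pair}
d(a)=0,\qquad N_{\del a/b}=N_{/e},\qquad b\text{ is a loop of }N_{/a},\qquad N_{\del a}\cong (N_{\del b})^{-a}.
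\end{equation}
A \emph{co-opposite pair} of $N$ is an opposite pair of $N^*$. An opposite or co-opposite pair remains so in every minor containing it. We call $N$ \emph{simple} if it has no circuit of size at most $2$. The empty oriented matroid is simple and irreducible.

A \emph{class} is a non-empty collection of oriented matroids closed under isomorphism, minors and reorientation. Examples are all oriented matroids, the regular ones, and the series-parallel ones. These three classes are also closed under duality.

Let $N$ be regular and let $k$ be a field or a ring $\ZZ/q\ZZ$. A \emph{coflow} is a vector $x\in k^E$ which is orthogonal to all signed circuits. We denote by $L_N$ the module of coflows, which is the row space of a totally unimodular representation of $N$. We use the following standard facts~\cite{AB2,Oxley}. The module $L_N$ is free of rank $r$, and $L_{N^*}=L_N^\perp$. Reorienting $a$ negates the coordinate $x_a$. Finally, forgetting the coordinates in $R\cup T$ maps $\{x\in L_N: x_a=0\text{ for }a\in T\}$ onto $L_{N_{\del R/T}}$, with a free kernel of rank $d(R)$.

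\section{Potts extensions and their relation to the Potts polynomial}\label{sec:potts}

We fix a field $K$ of characteristic $0$ and a non-zero element $q\in K$. The main case is $K=\QQ(q)$. There we call a function \emph{polynomial} if its values lie in $\QQ[q]$, and such a function can be specialized at any non-zero rational number. All functions of oriented matroids are assumed to be invariant under isomorphism and equal to $1$ on the empty oriented matroid.

\begin{defn}
A \emph{Potts extension} on a class is a function $N\mapsto F_N\in K[y,z]$ such that, for every element $a$ and every opposite pair $e$,
\begin{align}
F_N+F_{N^{-a}}&=(y+z)\,q^{d(a)}F_{N_{\del a}}+(2-y-z)\,F_{N_{/a}},\label{eq:E1}\\
F_N&=yz\,q^{d(e)}F_{N_{\del e}}+(1-yz)\,F_{N_{/e}},\label{eq:E2}\\
\sum_{U\subseteq E}(-1)^{|U|}F_{N^{-U}}&=(y-z)^n\,s_N\quad\text{for some }s_N\in K.\label{eq:E3}
\end{align}
\end{defn}

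Equations \eqref{eq:E1} and \eqref{eq:E2} are the two recurrences of~\cite[Section 4]{AB1}, normalized for matroids. Equation \eqref{eq:E3} holds for any sum over states in which each element has weight $1$, $y$ or $z$, and reorientation exchanges $y$ and $z$.

\begin{defn}
A function $N\mapsto s_N\in K$ is \emph{odd} if $s_{N^{-a}}=-s_N$ for all $N$ and $a$. It is a \emph{sign function} if moreover, for every opposite pair $e$,
\begin{equation}\label{eq:P}
s_N=s_{N_{/e}}-q^{d(e)}s_{N_{\del e}}.
\end{equation}
\end{defn}

An odd function vanishes if $n$ is odd or if $N$ has a loop or a coloop. In particular \eqref{eq:P} is automatic when $e$ consists of two loops. For an odd function $s$ we define
\begin{equation}\label{eq:Fs}
F^s_N=\Phi^s_N(\al,\be,\ga),\qquad\text{where}\quad \Phi^s_N(x_1,x_2,x_3)=\sum_{R\uplus S\uplus T=E}x_1^{|R|}x_2^{|S|}x_3^{|T|}\,q^{d(R)}s_{N_{\del R/T}}.
\end{equation}
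Only even powers of $\be$ occur, so $F^s_N$ is symmetric in $y$ and $z$.

\begin{prop}\label{prop:bijection}
A function $F$ satisfies \eqref{eq:E1} and \eqref{eq:E3} if and only if $F=F^s$ for an odd function $s$, which is then the one in \eqref{eq:E3}. In this case, $F$ is a Potts extension if and only if $s$ is a sign function.
\end{prop}

\begin{proof}
Let $s$ be odd. In \eqref{eq:Fs}, reorienting $a$ negates the terms with $a\in S$ and fixes the others. Together with \eqref{eq:d}, this gives \eqref{eq:E1} and \eqref{eq:E3} for $F^s$.

Conversely, let $F$ satisfy \eqref{eq:E1} and \eqref{eq:E3}. The function $s$ in \eqref{eq:E3} is clearly odd. Fix $S\subseteq E$. Applying \eqref{eq:E1} to each element of $E\del S$, and then \eqref{eq:E3} to the resulting minors, we get
\[
\frac1{2^n}\sum_{U\subseteq E}(-1)^{|U\cap S|}F_{N^{-U}}=\be^{|S|}\sum_{R\uplus T=E\del S}\al^{|R|}\ga^{|T|}q^{d(R)}s_{N_{\del R/T}}.
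\]
Summing over $S$ gives $F_N=F^s_N$.

Now let $e=\{a,b\}$ be an opposite pair of $N$. Fix a partition $R\uplus S\uplus T=E\del e$, and let
\[
M=N_{\del R/T},\qquad X=q^{d_M(e)}s_{M_{\del e}},\qquad Y=s_{M_{/e}}.
\]
There are nine ways of adding $a$ and $b$ to the partition. We use \eqref{eq:pair} in $M$ to compute their contributions to $F^s_N$, omitting the common factor $\al^{|R|}\be^{|S|}\ga^{|T|}q^{d(R)}$. Putting both in $R$ gives $\al^2X$. Putting both in $R\cup T$, but not both in $R$, gives $(2\al\ga+\ga^2)Y=(1-\al^2)Y$. Putting one in $S$ and the other in $T$ creates a loop and gives $0$. The two ways of putting one in $S$ and the other in $R$ cancel, because $s$ is odd. Putting both in $S$ gives $\be^2s_M$. Since $\al^2-\be^2=yz$, the total is
\[
yz\,X+(1-yz)\,Y+\be^2\Delta(M),\qquad\text{where }\Delta(M)=s_M-Y+X.
\]
Summing over the partitions of $E\del e$ and using \eqref{eq:d}, we obtain
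\[
F^s_N-yz\,q^{d(e)}F^s_{N_{\del e}}-(1-yz)F^s_{N_{/e}}=\sum_{R\uplus S\uplus T=E\del e}\al^{|R|}\be^{|S|+2}\ga^{|T|}q^{d(R)}\Delta(N_{\del R/T}).
\]
Thus \eqref{eq:P} implies \eqref{eq:E2}. The converse follows from the same identity by induction on $n$.
\end{proof}

\begin{cor}\label{cor:three}
Every Potts extension $F$ satisfies the identities \eqref{eq:three}, whenever the oriented matroids involved belong to its class.
\end{cor}

\begin{proof}
For the first identity, apply \eqref{eq:E2} to the $n$ opposite pairs of $\overleftrightarrow N$ in turn. For the other two, write $F=F^s$. Averaging over reorientations, or setting $y=z$, removes the terms of \eqref{eq:Fs} with $S\neq\emptyset$. The remaining terms add up to $P_N(q,\al)$.
\end{proof}

\begin{example}\label{ex:A}
For odd $q$, let $\sgn:\ZZ/q\ZZ\to\{-1,0,1\}$ be the odd map equal to $1$ on $\{1,\ldots,\frac{q-1}2\}$. By definition~\cite{AB2}, the polynomial $A_N$ sums over the coflows $x$ the product of the weights $\al+\be\sgn(x_a)+\ga\,\mathbf 1_{x_a=0}$. Expanding the product gives $A=F^s$ with $s_N=\sum_x\prod_a\sgn(x_a)$, and $s_N$ is a polynomial in $q$ by \eqref{eq:E3}. The identity $\sgn(x_a)\sgn(-x_a)=\mathbf 1_{x_a=0}-1$ gives \eqref{eq:P}. So $A$ is a Potts extension on regular oriented matroids.
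\end{example}

\section{Duality and the classification of Potts extensions}\label{sec:duality}

Let $s$ be an odd function on a class closed under duality. We define another odd function by
\[
s^*_N=(-1)^{n/2}\,q^{\,r-n/2}\,s_{N^*}\quad\text{for $n$ even},\qquad s^*_N=0\quad\text{for $n$ odd}.
\]
We have $s^{**}=s$. We call $s$ \emph{self-dual} if $s^*=s$, that is, if
\begin{equation}\label{eq:selfdual}
s_{N^*}=(-q)^{n/2}\,q^{-r}\,s_N\qquad\text{whenever $n$ is even}.
\end{equation}

\begin{prop}\label{prop:duality}
The function $F^s$ satisfies the duality relation \eqref{eq:duality} if and only if $s$ is self-dual.
\end{prop}

\begin{proof}
Let $u^2=-q$. The polynomial $\Phi^s_N$ is homogeneous of degree $n$, and $\ga+q\al=\lambda$. Hence \eqref{eq:duality} is equivalent to
\begin{equation}\label{eq:homog}
\Phi^s_{N^*}(x_1,x_2,x_3)=q^{-r}\,\Phi^s_N(x_3,\,ux_2,\,qx_1).
\end{equation}
Setting $x_1=x_3=0$ gives \eqref{eq:selfdual}. Conversely, assume \eqref{eq:selfdual}. The minor $(N^*)_{\del R/T}$ is the dual of $N_{\del T/R}$, which has rank $r(E\del T)-r(R)$. By \eqref{eq:d},
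\[
q^{d_{N^*}(R)}s_{(N^*)_{\del R/T}}=q^{|R|-r(R)}\,u^{|S|}\,q^{r(R)-r(E\del T)}s_{N_{\del T/R}}=q^{-r}\,q^{|R|}u^{|S|}\,q^{d(T)}s_{N_{\del T/R}}.
\]
So \eqref{eq:homog} holds term by term.
\end{proof}

The dual form of \eqref{eq:P} is the following relation, for a co-opposite pair $e$:
\begin{equation}\label{eq:S}
s_N=q\,s_{N_{/e}}-q^{d(e)-1}s_{N_{\del e}}.
\end{equation}
Here $d(e)=1$ if $e$ is a cocircuit. If $e$ consists of two coloops, both sides vanish.

\begin{lemma}\label{lem:PS}
An odd function $s$ satisfies \eqref{eq:P} if and only if $s^*$ satisfies \eqref{eq:S}.
\end{lemma}

\begin{proof}
We may assume that $n$ is even. Let $e$ be a co-opposite pair of $N$. Relation \eqref{eq:P} for $N^*$ reads
\[
s_{N^*}=s_{(N_{\del e})^*}-q^{2-r(e)}s_{(N_{/e})^*}.
\]
The minors $N_{\del e}$ and $N_{/e}$ have size $n-2$ and ranks $r-d(e)$ and $r-r(e)$. So multiplying by $(-1)^{n/2}q^{r-n/2}$ gives $s^*_N=-q^{d(e)-1}s^*_{N_{\del e}}+q\,s^*_{N_{/e}}$.
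\end{proof}

By Propositions~\ref{prop:bijection} and~\ref{prop:duality}, the next theorem classifies Potts extensions, and those among them which satisfy \eqref{eq:duality}.

\begin{thm}\label{thm:free}
Fix a class of oriented matroids.
\begin{enumerate}
\item[(i)] Every odd function on its simple members extends uniquely to a sign function on the class.
\item[(ii)] If the class is closed under duality, every self-dual odd function on its irreducible members extends uniquely to a self-dual sign function on the class.
\end{enumerate}
In both cases, the extension of a polynomial function is polynomial.
\end{thm}

\begin{proof}
We claim that every odd function $t$ on the irreducible members extends uniquely to an odd function $s$ satisfying \eqref{eq:P} and \eqref{eq:S}. This implies (ii). Indeed, if $t$ is self-dual, then by Lemma~\ref{lem:PS} the function $s^*$ is another such extension, so $s^*=s$. Conversely, a self-dual sign function satisfies \eqref{eq:S} by the same lemma. Part (i) is proved like the claim, ignoring coloops and cocircuits throughout.

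Uniqueness and polynomiality are clear by induction on $n$. For existence, suppose that $s$ has been constructed on all members of size less than $n$, and let $N$ have size $n$. If $N$ is irreducible, set $s_N=t_N$. Otherwise, call \emph{reduction} of $N$ a signed circuit or cocircuit whose support $e$ has size $2$, and let $\eta$ be the product of its two signs. Its \emph{value} is
\[
\eta\,\big(c_1\,s_{N_{/e}}+c_2\,q^{d(e)}s_{N_{\del e}}\big),
\]
where $(c_1,c_2)=(1,-1)$ for a circuit and $(c_1,c_2)=(q,-1/q)$ for a cocircuit. Reorienting any element of $N$ negates the value.

A loop or coloop of $N$ lies in no reduction, and it survives in $N_{/e}$ and $N_{\del e}$. So if $N$ has one, all values are $0$, and we set $s_N=0$. If it has none, then it has a reduction, and we must show that any two reductions have the same value. Let $e$ and $e'$ be their supports. Two reductions of the same kind with the same support are equal or opposite, so there are three cases to consider.

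\emph{The supports are disjoint.} After reorienting, both reductions are positive. Then $e'$ is an opposite or co-opposite pair of $N_{/e}$ and of $N_{\del e}$, so by induction we may expand both terms of the first value along $e'$. By \eqref{eq:d}, the result is
\[
c_1c_1'\,s_{N_{/e/e'}}+c_1c_2'\,q^{d(e')}s_{N_{\del e'/e}}+c_2c_1'\,q^{d(e)}s_{N_{\del e/e'}}+c_2c_2'\,q^{d(e\cup e')}s_{N_{\del e\del e'}}.
\]
Expanding the second value along $e$ gives the same expression.

\emph{The reductions are of the same kind, with $e=\{a,b\}$ and $e'=\{a,b'\}$.} After reorienting, both are positive. Then $b$ and $b'$ are parallel with the same direction, in $N$ or in $N^*$. So exchanging them is an automorphism of $N$, and it maps one reduction to the other.

\emph{One reduction is a circuit, the other is a cocircuit, and their supports meet.} A circuit and a cocircuit cannot share exactly one element, so $e=e'$. Then $e$ is a connected component, $N_{/e}=N_{\del e}$ and $d(e)=1$. By orthogonality the two signs $\eta$ are opposite. The values are therefore $\eta(1-q)s_{N_{\del e}}$ and $-\eta(q-1)s_{N_{\del e}}$, which are equal.

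We define $s_N$ as the common value. It is odd and invariant under isomorphism, and it satisfies \eqref{eq:P} and \eqref{eq:S}.
\end{proof}

\begin{cor}\label{cor:A}
The $A$-polynomial is the restriction of a polynomial Potts extension defined on all oriented matroids.
\end{cor}

\begin{proof}
Take the sign function of Example~\ref{ex:A} on simple regular oriented matroids, and $0$ on the other simple ones. Its extension agrees with the sign function of $A$ on the regular class, by the uniqueness in Theorem~\ref{thm:free}(i).
\end{proof}

\begin{remark}
The change of variables in \eqref{eq:duality} is the only possible one. Suppose that $q\ne1$ and that a Potts extension satisfies $F_{N^*}(y,z)=q^{-r}\lambda^nF_N(y',z')$ for some $\lambda,y',z'$ independent of $N$. A single loop gives $\lambda=1+(q-1)\al$. A single coloop then gives $\lambda(y'+z')=2\ga$. Applying \eqref{eq:E3} to a circuit of size $2$ gives $\lambda^2(y'-z')^2=-4q\be^2$.
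\end{remark}

\section{The evaluation at $q=-1$, via acyclic reorientations}\label{sec:minus1}

In~\cite{AB1,AB2} the evaluation at $q=-1$ is obtained from Ehrhart reciprocity, which is not available for general oriented matroids. We use deletion-contraction and the Euler relation instead. In this section $K=\QQ$ and $q=-1$.

\begin{prop}\label{prop:minus1}
The function $s_N=(-1)^r\tau(N)$ is a self-dual sign function on all oriented matroids, and $F^s$ satisfies \eqref{eq:acyc} and \eqref{eq:cyc}.
\end{prop}

\begin{proof}
Let $\ac(N)=(-1)^r$ if $N$ is acyclic, and $\ac(N)=0$ otherwise, so that $s_N=\sum_U(-1)^{|U|}\ac(N^{-U})$. This function is odd. Let $a$ be an element which is not a loop. By circuit elimination, at least one of $N$ and $N^{-a}$ is acyclic if and only if $N_{\del a}$ is acyclic. Both are acyclic if and only if $N_{/a}$ is acyclic. Hence
\begin{equation}\label{eq:ac}
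\ac(N)+\ac(N^{-a})=(-1)^{d(a)}\ac(N_{\del a})-\ac(N_{/a}).
\end{equation}
This also holds for a loop, since both sides are then $0$.

Let $e=\{a,b\}$ be a positive circuit, and let $M=N_{\del b}$. If $N^{-U}$ is acyclic, then $U$ contains exactly one of $a$ and $b$. These two elements are then parallel, so $b$ can be deleted. By \eqref{eq:ac},
\[
s_N=-\sum_{U\subseteq E\del e}(-1)^{|U|}\big(\ac(M^{-U})+\ac(M^{-(U\cup\{a\})})\big)=s_{N_{/e}}-(-1)^{d(e)}s_{N_{\del e}}.
\]
So $s$ is a sign function.

Next, the non-negative covectors of an oriented matroid form an interval of its covector lattice. This interval is Eulerian~\cite[Section 4.3]{BLSWZ}, and it is reduced to the zero covector exactly when the oriented matroid is totally cyclic. Writing $Y^0$ for the zero set of a covector $Y$, we get
\[
\sum_{Y\geq0}(-1)^{r-r(Y^0)}=\mathbf 1_{N\text{ totally cyclic}}.
\]
Apply this to $N^{-U}$, multiply by $(-1)^{|U|}$, and sum over $U$. The contributions of a covector of $N$ with $Y^0\neq\emptyset$ cancel, and the covectors with $Y^0=\emptyset$ correspond to the acyclic reorientations. Thus $(-1)^r\tau(N)=\tau(N^*)$. For even $n$ this reads $s_{N^*}=(-1)^rs_N$, which is \eqref{eq:selfdual}.

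Finally, let
\[
G_N=\sum_{R\uplus S\uplus T=E}(y-1)^{|S|}(z-1)^{|T|}(-1)^{d(R)}\ac\big(N^{-T}_{\del R}\big).
\]
In $G_N+G_{N^{-a}}$, the terms with $a\in R$ add up to $2(-1)^{d(a)}G_{N_{\del a}}$. By \eqref{eq:ac}, the others add up to $(y+z-2)\big((-1)^{d(a)}G_{N_{\del a}}-G_{N_{/a}}\big)$. So $G$ satisfies \eqref{eq:E1}. In $\sum_U(-1)^{|U|}G_{N^{-U}}$, the terms with $R\ne\emptyset$ cancel and the others add up to $(y-z)^ns_N$. So $G=F^s$ by Proposition~\ref{prop:bijection}, which is \eqref{eq:acyc}. Applying \eqref{eq:acyc} to $N^*$ and then using \eqref{eq:duality} gives \eqref{eq:cyc}.
\end{proof}

\section{Counting coflows, via finite fields and Hodge theory}\label{sec:measures}

We now construct self-dual Potts extensions on regular oriented matroids by measuring varieties of coflows. A single argument covers finite fields and the real numbers.

\subsection{Counting measures}
Let $k$ be $\RR$ or a finite field of odd order. A \emph{variety} is a reduced quasi-projective scheme over $k$. For a nowhere vanishing regular function $h$ on a variety $X$, we denote by $X[\sqrt h\,]$ the double cover $\{(x,w)\in X\times\Aff^1: w^2=h(x)\}$.

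\begin{defn}
A \emph{counting measure} is a map $\mu$ from isomorphism classes of varieties to $K$ which is additive over decompositions into locally closed subvarieties, is multiplicative over products, satisfies $q:=\mu(\Aff^1)\notin\{0,1\}$, and satisfies
\begin{equation}\label{eq:sqrt}
\mu\big(X[\sqrt h\,]\big)+\mu\big(X[\sqrt{-h}\,]\big)=2\mu(X)
\end{equation}
for all $X$ and all nowhere vanishing $h$.
\end{defn}

For example, the number of points over $\FF_q$ is a counting measure if $q\equiv3\pmod4$, since $-1$ is then a non-square.

Fix a counting measure $\mu$. For a regular $N$, we view $L_N$ as an affine space over $k$. For disjoint $P,Q\subseteq E$, let $Y_{P,Q}$ be the variety of pairs $(x,w)$, where $x\in L_N$ and $w=(w_a)_{a\in P\cup Q}$ has non-zero coordinates, such that
\[
x_a=w_a^2\ \text{ for }a\in P,\qquad x_a=-w_a^2\ \text{ for }a\in Q,\qquad x_a=0\ \text{ otherwise}.
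\]
We define
\begin{equation}\label{eq:W}
W^\mu_N=\sum_{P,Q}\Big(\frac y2\Big)^{|P|}\Big(\frac z2\Big)^{|Q|}\mu(Y_{P,Q}).
\end{equation}
Over $\FF_q$, this counts coflows with a weight $y$ for each non-zero square value and a weight $z$ for each non-square value. We call it the \emph{Paley count}. For $q=3$ it is $A_N(3,y,z)$.

For any regular function $h$ on $X$, let $X_h$ be the locus $h\neq0$, and let
\[
I(X,h)=\mu\big(X_h[\sqrt h\,]\big)-\mu(X_h).
\]
Over $\FF_q$, this is the sum over $X$ of the quadratic character of $h$. In general $I$ is additive in $X$, and
\begin{equation}\label{eq:I}
I(X,1)=\mu(X),\qquad I(X,-h)=-I(X,h),\qquad I(X,g^2h)=I(X_g,h).
\end{equation}

\begin{lemma}\label{lem:I}
If $h_1,\ldots,h_m$ vanish nowhere on $X$, then
\begin{equation}\label{eq:covers}
\mu\big(X[\sqrt{h_1}\,]\cdots[\sqrt{h_m}\,]\big)=\sum_{S\subseteq\{1,\ldots,m\}}I\Big(X,\prod_{i\in S}h_i\Big).
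\end{equation}
Moreover, $I(X\times X',hh')=I(X,h)\,I(X',h')$ for all regular functions $h$ on $X$ and $h'$ on $X'$.
\end{lemma}

\begin{proof}
Let $g,h$ vanish nowhere, and let $m_{\pm\pm}=\mu\big(X[\sqrt{\pm g}\,][\sqrt{\pm h}\,]\big)$. We apply \eqref{eq:sqrt} over $X[\sqrt g\,]$, over $X[\sqrt h\,]$ and over $X[\sqrt{gh}\,]$, noting that $X[\sqrt{gh}\,][\sqrt{\pm g}\,]\cong X[\sqrt{\pm g}\,][\sqrt{\pm h}\,]$ with equal signs. This gives
\[
m_{++}+m_{+-}=2\mu\big(X[\sqrt g\,]\big),\quad m_{++}+m_{-+}=2\mu\big(X[\sqrt h\,]\big),\quad m_{++}+m_{--}=2\mu\big(X[\sqrt{gh}\,]\big).
\]
By \eqref{eq:sqrt} again, the four numbers $m_{\pm\pm}$ add up to $4\mu(X)$. Solving for $m_{++}$ yields
\[
I\big(X[\sqrt h\,],g\big)=I(X,g)+I(X,gh),
\]
and iterating this identity gives \eqref{eq:covers}.

For the last claim we may assume that $h$ and $h'$ vanish nowhere. The measure of $X[\sqrt h\,]\times X'[\sqrt{h'}\,]$ is $(\mu(X)+I(X,h))(\mu(X')+I(X',h'))$. It is also given by \eqref{eq:covers} on $X\times X'$. Comparing the two expressions proves the claim.
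\end{proof}

We write $x^S=\prod_{a\in S}x_a$.

\begin{thm}\label{thm:measure}
The function $s^\mu_N=I(L_N,x^E)$ is a self-dual sign function on regular oriented matroids. It is multiplicative over direct sums, and $W^\mu=F^{s^\mu}$.
\end{thm}

\begin{proof}
Write $s=s^\mu$ and $L=L_N$. By \eqref{eq:I} and Lemma~\ref{lem:I}, $s$ is odd and multiplicative. For $T\subseteq E$, let $L_T$ be the subspace of $L$ on which the coordinates in $T$ vanish. By the description of minors in Section~\ref{sec:notation},
\begin{equation}\label{eq:minor}
I(L_T,x^S)=q^{d(R)}s_{N_{\del R/T}}\qquad\text{whenever }R\uplus S\uplus T=E.
\end{equation}
If $e=\{a,b\}$ is an opposite pair, then $x^E=-x_a^2\,x^{E\del e}$ on $L$, and $x_a$ vanishes exactly on $L_e$. So $s_N=I(L_e,x^{E\del e})-I(L,x^{E\del e})$, which is \eqref{eq:P}.

Let $L^Z$ be the locus in $L$ where the set of vanishing coordinates is exactly $Z$. By \eqref{eq:covers}, with $Z=E\del(P\cup Q)$,
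\[
\mu(Y_{P,Q})=\sum_{S\subseteq E\del Z}(-1)^{|S\cap Q|}I(L^Z,x^S).
\]
Therefore
\[
W^\mu_N=\sum_{Z\cap S=\emptyset}\al^{n-|Z|-|S|}\be^{|S|}I(L^Z,x^S).
\]
On the other hand, substitute \eqref{eq:minor} in \eqref{eq:Fs}, and split $L_T$ into the loci $L^Z$ with $Z\supseteq T$. Summing over $T\subseteq Z$ and using $\al+\ga=1$ gives the same expression. So $W^\mu=F^s$.

It remains to prove \eqref{eq:selfdual}. Let $n$ be even. For $c\in\{0,1\}$, consider
\[
X_c=\{(x,v)\in L\times\Aff^E:\ \langle x,v\rangle=c\}.
\]
We compute $\delta=I(X_0,v^E)-I(X_1,v^E)$ in two ways.

First we decompose according to $v$. Let $b_1,\ldots,b_r$ be a basis of $L$. Over the locus where $i$ is the least index with $\langle b_i,v\rangle\neq0$, the map $(x,v)\mapsto(x+b_i/\langle b_i,v\rangle,\,v)$ is an isomorphism from $X_0$ to $X_1$. So these loci contribute nothing to $\delta$. Over $L^\perp$, the variety $X_0$ is $L\times L^\perp$ and $X_1$ is empty. Hence $\delta=q^rs_{N^*}$.

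Next we decompose according to $x$. Over $L^Z$ with $Z\neq\emptyset$, choose $a\in Z$. Negating $v_a$ is an automorphism which negates $v^E$, so this locus contributes $0$. Over $L^\emptyset$, the substitution $v'_a=x_av_a$ identifies $X_c$ with $L^\emptyset\times\Pi_c$, where $\Pi_c$ is the hyperplane $\sum_av'_a=c$. It turns $v^E$ into $x^E(v')^E$ times the square of a nowhere vanishing function. By Lemma~\ref{lem:I}, $\delta=J_n\,s_N$, where $J_n=I(\Pi_0,(v')^E)-I(\Pi_1,(v')^E)$ depends only on $n$.

Thus $q^rs_{N^*}=J_ns_N$ for every regular $N$ of size $n$. Take for $N$ the direct sum of $n/2$ positive circuits of size $2$. Then $r=n/2$, $s_N=(1-q)^{n/2}\neq0$ and $s_{N^*}=(q-1)^{n/2}$. Hence $J_n=(-q)^{n/2}$.
\end{proof}

\subsection{A polynomial counting measure over the reals}
Let $X$ be a variety over $\RR$, let $H^i_c(X)$ be the compactly supported rational cohomology of $X(\CC)$, and let $\iota$ be the involution induced on it by complex conjugation of the points. We use the following standard facts; see~\cite{Deligne,PS} for mixed Hodge structures.
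\begin{itemize}
\item The space $H^i_c(X)$ has a mixed Hodge structure with weights between $0$ and $2\dim X$. It is functorial for proper morphisms, and compatible with the K\"unneth formula and with the long exact sequence of a closed subvariety. Taking the graded pieces $\Gr_j$ of the weight filtration is exact.
\item The involution $\iota$ preserves the weight filtration. On the graded pieces, its complex-linear extension exchanges the Hodge components of types $(p,p')$ and $(p',p)$. In particular it has trace $0$ on $\Gr_j$ for odd $j$.
\item The alternating trace of $\iota$ on $H^*_c(X)$ is the compactly supported Euler characteristic $\chi_c(X(\RR))$. This is the Lefschetz formula for an involution.
\end{itemize}
We define
\[
\mu_\RR(X)=\sum_{i,j}(-1)^i\,\tr\big(\iota\,\big|\,\Gr_{2j}H^i_c(X)\big)\,(-q)^j\ \in\ \ZZ[q].
\]

\begin{prop}\label{prop:muR}
The map $\mu_\RR$ is a counting measure with $\mu_\RR(\Aff^1)=q$. The polynomial $\mu_\RR(X)$ has degree at most $\dim X$, and its value at $q=-1$ is $\chi_c(X(\RR))$.
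\end{prop}

\begin{proof}
Additivity follows from the long exact sequence. Multiplicativity follows from the K\"unneth formula, since odd weights have trace $0$. The only cohomology of $\Aff^1$ is $H^2_c$, which has weight $2$, and $\iota=-1$ on it because conjugation reverses the orientation of $\CC$. So $\mu_\RR(\Aff^1)=q$. The last sentence of the statement is immediate from the facts above.

It remains to check \eqref{eq:sqrt}. Let $Y=X[\sqrt h\,]$, and let $\epsilon$ be its involution $w\mapsto-w$, which commutes with $\iota$. Multiplying $w$ by $\sqrt{-1}$ identifies $X[\sqrt{-h}\,]$ with $Y$ over $\CC$, and it transports the conjugation of $X[\sqrt{-h}\,]$ to $\iota\epsilon$. On each space $\Gr_jH_c^i(Y)$, the sum $\tr(\iota)+\tr(\iota\epsilon)$ is twice the trace of $\iota$ on the $\epsilon$-invariant subspace. Pullback along the double cover $Y\to X$ identifies this subspace with $\Gr_jH^i_c(X)$.
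\end{proof}

\begin{defn}
For a regular oriented matroid $N$, we set $H_N(q,y,z)=W_N^{\mu_\RR}\in\QQ[q,y,z]$.
\end{defn}

\section{The $C$-polynomial and its specializations}\label{sec:C}

We call a polynomial odd function $t$ \emph{good} if it is self-dual and multiplicative over direct sums, and if $\deg t_N\leq r$ and $t_N(-1)=(-1)^r\tau(N)$ for every $N$ on which it is defined.

\begin{lemma}\label{lem:good}
Let $t$ be a good function on all irreducible oriented matroids, and let $s$ be its extension by Theorem~\ref{thm:free}(ii). Then $F^s$ has properties (a), (b), (c) and (e) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Properties (a) and (b), the recurrences and the symmetry follow from Section~\ref{sec:potts} and Proposition~\ref{prop:duality}. At $q=-1$, the function $s$ becomes a self-dual sign function which agrees with $(-1)^r\tau$ on irreducible oriented matroids. By Proposition~\ref{prop:minus1} and the uniqueness in Theorem~\ref{thm:free}(ii), they agree everywhere. This gives (c).

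A circuit or cocircuit of a direct sum lies in one summand. So \eqref{eq:P} and \eqref{eq:S} show by induction that $s$ is multiplicative, and hence so is $F^s$. The same relations show by induction that $\deg s_N\le r$. By \eqref{eq:Fs}, the degree of $F^s_N$ in $q$ is at most $r$. It equals $r$, because $F^s_N=q^r$ when $y=z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be the function defined on irreducible oriented matroids by rule (4). It is odd and multiplicative, and it takes the prescribed values at $q=-1$ and $q=3$, because $\tau$ and $\tau_3$ are odd and multiplicative. Let $N$ be irreducible, connected and non-empty, and let $j=\lfloor(r-1)/2\rfloor$.

If $N$ is not regular, then $\ell_N$ is constant and $\deg t_N\le j+1\le r$. If $N$ is regular, then $r\geq3$, since a non-empty simple regular matroid of rank at most $2$ has a cocircuit of size at most $2$. So $\deg t_N\leq j+2\leq r$.

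We now check self-duality. If $n$ is odd, then $t_N=t_{N^*}=0$. Let $n$ be even. The dual has rank $n-r$, and $\lfloor(n-r-1)/2\rfloor=j+n/2-r$. Hence
\[
(-q)^{n/2}q^{-r}\,t_N=(q-1)\,q^{\lfloor(n-r-1)/2\rfloor}\cdot(-1)^{n/2}\ell_N
\]
has the form which rule (4) prescribes for $N^*$. It takes the right value at $q=-1$ by Proposition~\ref{prop:minus1}. If $N$ is regular, it takes the right value at $q=3$ by Theorem~\ref{thm:measure} for $\FF_3$, whose sign function is $\tau_3$. So it equals $t_{N^*}$.

Thus $t$ is good. Its extension is the unique function $\si$ satisfying rules (1)--(4), and $C=F^\si$. Lemma~\ref{lem:good} gives (a), (b), (c) and (e). Finally, $\si(3)$ and $\tau_3$ are self-dual sign functions on the regular class which agree on its irreducible members. So they are equal, and (d) follows from Theorem~\ref{thm:measure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
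Let $s=s^{\mu_\RR}$. By Theorem~\ref{thm:measure} and Proposition~\ref{prop:muR}, $s$ is a self-dual multiplicative sign function on the regular class, $\deg s_N\le r$, and $H=F^s$. The real points of $L_N$ with $x^E\neq0$ form open cones of dimension $r$, one for each acyclic reorientation $N^{-U}$. On such a cone $x^E$ has sign $(-1)^{|U|}$, so the real points of the double cover have $1+(-1)^{|U|}$ sheets over it. Each sheet has Euler characteristic $(-1)^r$. Hence $s_N(-1)=(-1)^r\tau(N)$, and $s$ is good.

Define $t$ on connected irreducible oriented matroids by $t_N=s_N$ if $N$ is regular and by rule (4) otherwise, and extend it multiplicatively. Then $t$ is good. By the uniqueness in Theorem~\ref{thm:free}(ii), its extension agrees with $s$ on the regular class. We conclude by Lemma~\ref{lem:good}.
\end{proof}

\begin{cor}\label{cor:sp}
If $N$ is series-parallel, then all Potts extensions satisfying \eqref{eq:duality} agree on $N$. In particular $C_N=H_N$, and $C_N(q,y,z)$ is the Paley count for every prime power $q\equiv3\pmod4$.
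\end{cor}

\begin{proof}
The only irreducible series-parallel oriented matroid is the empty one~\cite{Oxley}. Apply Theorem~\ref{thm:free}(ii) to the series-parallel class, together with Theorem~\ref{thm:measure}.
\end{proof}

\begin{remark}\label{rk:finite}
In rule (4) one may interpolate at any finite set of prime powers congruent to $3$ modulo $4$, instead of at $3$ alone. The same proof then gives an invariant which equals the Paley count at all these values, for every regular $N$. It has properties (a), (b), (c) and (e), except possibly for the degree in $q$.
\end{remark}

\begin{example}
Let $N$ be a directed $4$-cycle, so that $\si_N=q(q-1)$. For $q=2m+1$, the convolution $\sgn*\sgn$ on $\ZZ/q\ZZ$ takes the value $-2m$ at $0$, and the value $4x-2m-1$ at $\pm x$ for $1\le x\le m$. So the sign function of the $A$-polynomial takes on $N$ the value
\[
4m^2+2\sum_{x=1}^m(4x-2m-1)^2=\frac{(q-1)(q^2+q-3)}3.
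\]
All sign functions agree on the proper minors of $N$, and on the minors of $N^*$, which consists of four parallel arcs. Hence
\[
A_{N^*}=C_{N^*},\qquad\qquad A_N-C_N=\frac{(q+1)(q-1)(q-3)}{3}\,\be^4.
\]
Thus, apart from the trivial value $q=1$, the values $q=-1$ and $q=3$ found in~\cite{AB2} are the only ones at which $A$ satisfies \eqref{eq:duality}.
\end{example}

\section{Which coloring models are self-dual}\label{sec:limits}

Let $\Gamma$ be a tournament on a set of $q$ colors. For a connected digraph $D$, let
\[
F^\Gamma_D(y,z)=\frac1q\sum_{f}y^{\#\{\text{arcs }(u,v)\,:\ f(u)\to f(v)\}}\,z^{\#\{\text{arcs }(u,v)\,:\ f(v)\to f(u)\}},
\]
where $f$ ranges over all colorings of the vertices and the arrows refer to $\Gamma$. Up to the factor $q$, the polynomial $B_D$ has this form for every $q$, and each polynomial $B^w_D$ of~\cite[Section 9]{AB1} has this form for all $q\equiv1\pmod{|w|}$. If the colors form an abelian group and $\Gamma$ is invariant under translations, then $F^\Gamma_D$ counts coflows. This is the case of the $A$-polynomial and of the Paley count.

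\begin{thm}\label{thm:limits}
Let $q\geq2$. Suppose that there are elements $\lambda,y',z'$ of a field containing $\QQ(y,z)$ such that
\[
F^\Gamma_{D^*}(y,z)=q^{-r}\lambda^nF^\Gamma_D(y',z')
\]
for every connected plane digraph $D$ with $n$ arcs and $r+1$ vertices. Then $q\equiv3\pmod4$. If moreover $\Gamma$ is a translation-invariant tournament on an abelian group, then $q$ is a prime power.
\end{thm}

Every prime power $q\equiv3\pmod 4$ occurs, by Theorem~\ref{thm:measure}. The proof shows that $\Gamma$ is doubly regular. The arithmetic restrictions on such tournaments are classical~\cite{RB,Johnsen}, and we recall the short arguments.

\begin{proof}
Let $M$ be the skew-symmetric matrix with $M_{ij}=1$ if $i\to j$ in $\Gamma$, and let
\[
s_D=\frac1q\sum_f\prod_{\text{arcs }(u,v)}M_{f(u)f(v)}.
\]
Taking the alternating sum of the hypothesis over all reorientations of $D$ gives
\[
s_{D^*}=q^{-r}\kappa^ns_D,\qquad\text{where }\kappa=\frac{\lambda(y'-z')}{y-z}.
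\]
Let $D$ consist of $n$ parallel arcs, with $n$ even. Then $s_D=q-1$ and $D^*$ is a directed cycle, so $\tr(M^n)=\kappa^n(q-1)$. For $n=2$ this gives $\kappa^2=-q$. For $n=4$ it gives $\tr(M^4)=q^2(q-1)$.

Next let $D$ be the tree with two arcs leaving a common vertex. Its dual has loops, so $s_{D^*}=0$. Hence $qs_D=\sum_i\big(\sum_jM_{ij}\big)^2=0$, and the rows of $M$ sum to zero.

On the orthogonal complement of the all-ones vector, the symmetric matrix $-M^2$ therefore has $q-1$ real eigenvalues with mean $q$ and mean square $q^2$. They all equal $q$. So the off-diagonal entries of $MM^{\mathsf T}=-M^2$ equal $-1$. For $i\neq j$, four times the number of common out-neighbors of $i$ and $j$ is
\[
\sum_{x\neq i,j}(1+M_{ix})(1+M_{jx})=(q-2)-M_{ij}-M_{ji}-1=q-3.
\]
Thus $q\equiv3\pmod4$.

If $\Gamma$ is translation-invariant, each non-trivial character $\psi$ of the group is an eigenvector of $M$, with eigenvalue $\sum_xM_{0x}\psi(x)=\pm\sqrt{-q}$. For a prime $p$ dividing $q$, a character of order $p$ shows that $\sqrt{-q}\in\QQ(e^{2\pi i/p})$. Two such fields with distinct primes intersect in $\QQ$. So only one prime divides $q$.
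\end{proof}

In particular, none of the polynomials $B^w$ is self-dual. Since an infinite arithmetic progression cannot consist of prime powers only, no self-dual invariant counts coflows for all large $q$ in such a progression.

\section{Concluding remarks}\label{sec:conclusion}

The three Potts identities, the two recurrences and the evaluations at $q=-1$ are compatible with a full duality, on all oriented matroids. The polynomial $C$ does not determine $B$. For instance it does not see the length of directed paths. As noted in~\cite{AB1}, this loss is inevitable for a self-dual invariant, because the dual of a tree has only loops.

Our construction is free of choices only for regular oriented matroids. On the other irreducible ones we use the normalization of rule (4), and Theorem~\ref{thm:free} shows that the recurrences and duality cannot dictate these values. Formula \eqref{eq:W} and the proof of \eqref{eq:selfdual} make sense for any subspace of $\RR^E$, which suggests where to look for a canonical choice.

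\begin{question}
Does the polynomial \eqref{eq:W} of a real subspace, for the measure $\mu_\RR$, depend only on its oriented matroid? If so, does it have a combinatorial description which remains self-dual for non-realizable oriented matroids?
\end{question}

Theorem~\ref{thm:limits} and Remark~\ref{rk:finite} leave open the case of infinite sets of admissible values of $q$.

\begin{question}
Is there a self-dual polynomial invariant of digraphs which is of the form $F^\Gamma$ for infinitely many $q$?
\end{question}

Lastly, local relations of the same kind as \eqref{eq:P} and \eqref{eq:S} occur in the planar algebra constructed by Liu~\cite{Liu}, where a star-triangle relation suffices to evaluate every planar diagram.

\begin{question}
Is there a further local relation which determines the values of $H$ on irreducible planar digraphs?
\end{question}

\end{document}
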